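# The dual of the space of virtually continuous functions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vershik, Zatitskiy and Petrov proved that the dual of the space $VC^1$ of virtually continuous functions is the space of signed measures whose variation has bounded marginal densities. We give a one-page proof from the definitions, using only the theorems of Lusin, Tietze and Riesz. The point is that the ordinary continuous functions on the unit square are dense in $VC^1$. We also give short proofs of their characterizations of virtual continuity, with a weaker hypothesis in the random-matrix criterion, and of their dual formula for the norm.

## 1. The theorem

The theory of [1, 2] concerns products of two standard atomless probability spaces. Each factor is isomorphic mod 0 to $I=[0,1]$ with Lebesgue measure $m$, and none of the notions below is affected by removing a null set from a factor. We therefore work on $I^2$. Functions are real-valued and Lebesgue measurable, and "a.e." refers to Lebesgue measure unless another measure is named.

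Call a measurable set $A\subset I$ *$\varepsilon$-large* if $m(I\setminus A)\le\varepsilon$. Call a rectangle $A\times B$ *$\varepsilon$-large* if both its sides are. Write $(a\oplus b)(x,y)=a(x)+b(y)$. The following definitions are those of [2].

- A semimetric on a measurable set $A\subset I$ is *admissible* if it is measurable on $A\times A$ and separable on a subset of full measure in $A$.
- A function on $I^2$ is *properly virtually continuous*, or just *proper*, if for every $\varepsilon>0$ its restriction to some $\varepsilon$-large rectangle is continuous for the product of some admissible semimetrics on the sides.
- A function is *virtually continuous* if it equals a proper function a.e.
- $VC^1$ is the space of a.e.-classes of virtually continuous functions with finite norm
$$
\|f\|=\inf\Big\{\int a\,dm+\int b\,dm:\ a,b\ge0,\ \ |f|\le a\oplus b\ \text{ a.e.}\Big\}.
$$
We may take $a$ and $b$ to be Borel and finite everywhere.
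- $QB^\infty$ is the space of finite signed Borel measures $\eta$ on $I^2$ such that, for some $C$ and all Borel $A\subset I$,
$$
|\eta|(A\times I)\le C\,m(A),\qquad |\eta|(I\times A)\le C\,m(A).
$$
The least such $C$ is the norm $\|\eta\|_{\rm qb}$. It is the larger of the $L^\infty$-norms of the two marginal densities of $|\eta|$.

Measures are completed when we integrate. In particular, every Lebesgue measurable rectangle is measurable for every $\eta\in QB^\infty$.

The central result of [2] is the following. Theorem numbers refer to the arXiv version.

**Theorem 1** ([2, Theorem 11]). *Let $\eta\in QB^\infty$ and $f\in VC^1$. Every proper representative $\tilde f$ of $f$ is $\eta$-integrable, and*
$$
F_\eta(f)=\int\tilde f\,d\eta
$$
*does not depend on the choice of $\tilde f$. The map $\eta\mapsto F_\eta$ is a linear isometry of $QB^\infty$ onto $(VC^1)^*$.*

This is the result behind the applications in [2] to traces on null sets, the continuous Hall lemma and Kantorovich duality.

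### The known proof

Theorem 1 was announced in [1]. The only proof I know is that of [2], which has three stages.

1. To define the pairing, it proves inner regularity for admissible metrics using Rokhlin's theory of Lebesgue spaces. It then compares admissible metrics, constructs special metrics on sets of full measure, and introduces virtually open sets (Propositions 1 and 6, Theorems 2, 3 and 5).
2. To show that step functions are dense, it introduces the thickness of a set and convergence in thickness. It identifies the closure of the step functions for this convergence and compares the norm with an integral of thicknesses (Theorems 6, 9 and 10).
3. To represent a functional, it forms a finitely additive set function and its variation. It proves countable additivity by applying the Riesz theorem on a new compactification for each countable decomposition of a rectangle. It then applies the Hahn–Kolmogorov extension theorem.

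The third stage can be shortened by quoting the Marczewski–Ryll-Nardzewski theorem on finitely additive couplings [3], but this leaves the first two.

### What is new

We keep one compact space throughout, the square with its usual topology, and show by a single estimate that $C(I^2)$ is dense in $VC^1$. The representing measure then comes, already countably additive, from one application of the Riesz theorem. Thickness, virtually open sets, auxiliary metrics, compactifications and the extension of set functions are not needed. No result of [1, 2] is used.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 give short proofs of the other principal results of [2]. Their statements are due to [1, 2], except for condition (e′) of Theorem 2.

The density argument is modelled on the textbook proof that continuous functions are dense in $L^1$. Approximation controlled by majorants $a\oplus b$ occurs in Kellerer's work on marginal problems [4]. A Lusin-type reduction related to our lemma occurs in the theory of $\omega$-continuous functions [5].

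## 2. Proof of Theorem 1

Unless a semimetric is named, continuity refers to the usual topology. "Continuous on a set" means that the restriction to that set is continuous.

Call a compact set $K\subset I$ *self-supporting* if each nonempty relatively open subset of $K$ has positive measure. On a product of two such sets, a continuous function that is $\le0$ a.e. is $\le 0$ everywhere.

We use Lusin's theorem in the following form.

**(L)** *Given $\delta>0$ and countably many measurable functions on a measurable set $A\subset I$, there is a self-supporting compact set $K\subset A$ with $m(A\setminus K)<\delta$ on which all of them are continuous.*

To obtain it, apply the usual theorem with errors $\delta 2^{-k}$, intersect the compact sets, and take the support of the restriction of $m$ to the intersection.

**Lemma.** *If $\rho$ is admissible on $A$ and $\delta>0$, there is a self-supporting compact set $K\subset A$ with $m(A\setminus K)<\delta$ such that the inclusion $K\to(A,\rho)$ is continuous.*

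*Proof.* After removing a null set, we may assume that $(A,\rho)$ is separable and, by Fubini, that $\rho(p,\cdot)$ is measurable for every $p\in A$. Choose a $\rho$-dense sequence $(p_k)$ and apply (L) to the functions $\rho(p_k,\cdot)$. If $x_n\to x$ in $K$, the triangle inequality gives $\limsup_n\rho(x_n,x)\le 2\inf_k\rho(p_k,x)=0$. ∎

By the lemma, a proper function is continuous, for each $\varepsilon>0$, on some $\varepsilon$-large rectangle with self-supporting compact sides. We call this a *Lusin rectangle* for the function. Conversely, a function that is continuous on $\varepsilon$-large rectangles for all $\varepsilon$ is proper, since the usual metric is admissible.

Intersecting rectangles, we see that the proper functions form a vector lattice. It contains $C(I^2)$ and, by (L), all functions $a\oplus b$.

**Step 1: measures give functionals.** Let $\eta\in QB^\infty$ and let $u$ be proper. Choose a $1/n$-large Lusin rectangle for $u$ for each $n$. Its complement has $|\eta|$-measure at most $2\|\eta\|_{\rm qb}/n$, so these rectangles cover $|\eta|$-almost all of $I^2$. Hence $u$ is $\eta$-measurable. Moreover, if $u\le0$ a.e., then $u\le0$ everywhere on these rectangles, and therefore $|\eta|$-a.e.

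Taking $u=|f-f'|$ shows that two proper representatives $f,f'$ of the same class agree $|\eta|$-a.e. If $f$ is proper and $|f|\le a\oplus b$ a.e. with $a,b\ge0$, taking $u=|f|-a\oplus b$ gives
$$
\int|f|\,d|\eta|\le\int (a\oplus b)\,d|\eta|\le\|\eta\|_{\rm qb}\Big(\int a\,dm+\int b\,dm\Big).
$$
Thus $F_\eta$ is a well-defined linear functional and $\|F_\eta\|\le\|\eta\|_{\rm qb}$.

**Step 2: $C(I^2)$ is dense in $VC^1$.** Let $f$ be proper, with $|f|\le a\oplus b$ a.e. for integrable $a,b\ge0$. Let $K\times L$ be an $\varepsilon$-large Lusin rectangle for $f$, and let $f_M$ be the truncation of $f$ to $[-2M,2M]$.

By Tietze's theorem, $f_M|_{K\times L}$ extends to some $g\in C(I^2)$ with $|g|\le 2M$. Almost everywhere,
$$
|f-f_M|\le (a-M)_+\oplus(b-M)_+,\qquad
|f_M-g|\le 4M\,(\mathbf 1_{I\setminus K}\oplus\mathbf 1_{I\setminus L}).
$$
Hence
$$
\|f-g\|\le\int(a-M)_+\,dm+\int(b-M)_+\,dm+8M\varepsilon .
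$$
Choosing first $M$ large and then $\varepsilon$ small makes this arbitrarily small.

**Step 3: functionals give measures.** Let $F\in(VC^1)^*$. Since $\|g\|\le\sup|g|$, the restriction of $F$ to $C(I^2)$ is bounded in the uniform norm. By the Riesz theorem, there is a unique finite signed Borel measure $\eta$ with $F(g)=\int g\,d\eta$ for all $g\in C(I^2)$. Its variation on an open set $W\subset I^2$ is
$$
|\eta|(W)=\sup\{F(g):\ g\in C(I^2),\ |g|\le\mathbf 1_W\}.
$$

Take $W=U\times I$ with $U$ open in $I$. Every $g$ in the supremum satisfies $|g|\le\mathbf 1_U\oplus0$, so $\|g\|\le m(U)$. Therefore
$$
|\eta|(U\times I)\le\|F\|\,m(U).
$$
Outer regularity of $m$ extends this to all Borel $U$, and the same argument applies to $I\times U$. So $\eta\in QB^\infty$ and $\|\eta\|_{\rm qb}\le\|F\|$.

The continuous functionals $F$ and $F_\eta$ agree on $C(I^2)$, so $F=F_\eta$ by Step 2. Step 1 now gives $\|F\|=\|\eta\|_{\rm qb}$. Uniqueness in the Riesz theorem shows that $\eta\mapsto F_\eta$ is injective. ∎

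**Remark.** The same proof works for $k$ variables. One uses majorants $a_1\oplus\dots\oplus a_k$ and truncates at $\pm kM$.

## 3. Characterizations of virtual continuity

A function has *finite rank* if it is a finite sum $\sum a_i(x)b_i(y)$ with measurable factors. A *step function* is a finite linear combination of indicators of measurable rectangles.

Fix a measurable $f$, and let $x_1,y_1,x_2,y_2,\dots$ be independent uniform points of $I$. An *$(N,\varepsilon)$-pattern* on $J\subset\mathbb N$ is a pair of partitions
$$
J=P_0\sqcup\dots\sqcup P_N=Q_0\sqcup\dots\sqcup Q_N
$$
such that, for all $i,j\ge1$, any two entries of the block $(f(x_s,y_t))_{s\in P_i,\,t\in Q_j}$ differ by less than $\varepsilon$. Empty parts are allowed. Let $E_n(N,\varepsilon)$ be the event that $\{1,\dots,n\}$ has such a pattern with $|P_0|,|Q_0|<\varepsilon n$.

**Theorem 2.** *Each of the following conditions, required for every $\varepsilon>0$, is equivalent to the virtual continuity of $f$.*

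- **(a)** *There is a step function $s$ with $|f-s|\le\varepsilon$ a.e. on an $\varepsilon$-large rectangle.*
- **(a′)** *The same holds with $s$ of finite rank.*
- **(b)** *There are an $\varepsilon$-large rectangle $A\times B$ and an admissible semimetric $\rho$ on $B$ such that, for a.e. $x\in A$, the section $f(x,\cdot)$ agrees a.e. on $B$ with a $\rho$-continuous function.*
- **(c)** *There is an $\varepsilon$-large rectangle $A\times B$ such that $\{f(x,\cdot):x\in A\}$ is a totally bounded subset of $L^\infty(B)$.*
- **(c′)** *The same holds with "separable" in place of "totally bounded".*
- **(d)** *For some $N$, almost surely $\mathbb N$ has an $(N,\varepsilon)$-pattern in which $P_0\cup Q_0$ has upper density less than $\varepsilon$.*
- **(e)** *For some $N$, $\mathbb P(E_n(N,\varepsilon))\to1$.*
- **(e′)** *For some $N$, $\limsup_n\mathbb P(E_n(N,\varepsilon))>0$.*

Apart from (e′), these are Theorems 4, 6 and 7 of [2]. For (e′) we adapt two ideas from graph limit theory. A sorted random sample of a kernel converges to the kernel [6], and supports of weak limits of independent sets are independent [7]. We prove what we need directly.

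*Proof.* **Necessity.** Let $\tilde f$ be a proper representative of $f$, with an $\varepsilon/3$-large Lusin rectangle $K\times L$. Almost all sections of $f$ and $\tilde f$ agree a.e., and their sampled matrices agree almost surely.

Uniform continuity of $\tilde f$ on $K\times L$ gives (b) and (c). It also gives finite Borel partitions $K=\bigsqcup_{i=1}^NK_i$ and $L=\bigsqcup_{j=1}^NL_j$ such that $\tilde f$ oscillates by less than $\varepsilon$ on each $K_i\times L_j$. This proves (a).

Put $K_0=I\setminus K$ and $L_0=I\setminus L$. The sets $P_i=\{s:x_s\in K_i\}$ and $Q_j=\{t:y_t\in L_j\}$ satisfy (d), by the law of large numbers.

Restricting a pattern to $\{1,\dots,n\}$ shows that (d) implies (e). Each of (a), (c), (e) implies its primed version. It remains to prove four implications.

**(a′) implies virtual continuity.** Choose $s_k$ of finite rank with $|f-s_k|\le2^{-k}$ a.e. on a $2^{-k}$-large rectangle $R_k$. Put $\tilde f=\lim s_k$ where a finite limit exists, and $\tilde f=0$ elsewhere.

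Fix $n$ and apply (L) to the one-variable factors of all the $s_k$. This gives a $2^{1-n}$-large rectangle $K\times L\subset\bigcap_{k>n}R_k$ that is a Lusin rectangle for every $s_k$. For $k,l>n$, the inequality $|s_k-s_l|\le2^{-k}+2^{-l}$ holds a.e. on $K\times L$, hence everywhere on it. So $\tilde f$ is continuous on $K\times L$ and equals $f$ a.e. there. As $n$ is arbitrary, $\tilde f$ is a proper representative of $f$.

**(b) implies (c′).** By the lemma, there is a $2\varepsilon$-large compact set $L\subset B$ on which all $\rho$-continuous functions are continuous. For a.e. $x\in A$, the section $f(x,\cdot)$ then lies in the image of the separable space $C(L)$ in $L^\infty(L)$.

**(c′) implies (a′).** Let $(h_i)$ be a dense sequence in the set of sections, extended by zero outside $B$. The sets
$$
A_i=\{x\in A:\ \|f(x,\cdot)-h_i\|_{L^\infty(B)}\le\varepsilon\}
$$
cover $A$ and are measurable by Fubini. Make them disjoint, and keep finitely many whose union is $2\varepsilon$-large. Then take $s(x,y)=\sum_i\mathbf 1_{A_i}(x)h_i(y)$.

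**(e′) implies (a).** We may assume that $f$ is Borel. Sort the first $n$ points of each sample as $x_{n,1}\le\dots\le x_{n,n}$ and $y_{n,1}\le\dots\le y_{n,n}$. For $u,v\in(0,1]$ put
$$
T_n(u,v)=(x_{n,\lceil nu\rceil},\,y_{n,\lceil nv\rceil}),\qquad f_n=f\circ T_n .
$$

Let $Z$ be a uniform point of $I^2$, independent of the sample. Each coordinate of $T_n(Z)$ is a uniformly chosen member of the corresponding sample, so $T_n(Z)$ is uniform on $I^2$. Also $T_n(Z)\to Z$ almost surely, by the law of large numbers.

By Lusin's theorem on $I^2$, the function $f$ is uniformly continuous on a compact set of measure greater than $1-\delta$. Both $Z$ and $T_n(Z)$ lie in this set with probability greater than $1-2\delta$. Since $\delta$ is arbitrary, $f_n(Z)\to f(Z)$ in probability.

Pass to a subsequence along which this convergence is almost sure and $\mathbb P(E_n(N,\varepsilon))\ge c>0$. By Fubini, $f_n\to f$ a.e. for almost every sample. With probability at least $c$, infinitely many of these events $E_n(N,\varepsilon)$ occur. Fix one sample with both properties, and keep only the $n$ for which the event occurs.

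For each such $n$, the pattern gives disjoint sets $A^n_1,\dots,A^n_N\subset I$, disjoint sets $B^n_1,\dots,B^n_N\subset I$, and numbers $c^n_{ij}$. Each of the two families has $\varepsilon$-large union, and
$$
|f_n-c^n_{ij}|\le\varepsilon\quad\text{on }A^n_i\times B^n_j .
$$
Along a further subsequence, $c^n_{ij}\to c_{ij}\in[-\infty,\infty]$, while $\mathbf 1_{A_i^n}\to\varphi_i$ and $\mathbf 1_{B_j^n}\to\psi_j$ weakly in $L^2(I)$. Testing against product functions shows that $\mathbf 1_{A_i^n\times B_j^n}\to\varphi_i(x)\psi_j(y)$ weakly in $L^2(I^2)$.

Put $\theta(t)=\min\{1,(|t|-\varepsilon)_+\}$, with $\theta(\pm\infty)=1$. By bounded convergence, $\theta(f_n-c_{ij}^n)\to\theta(f-c_{ij})$ in $L^2$-norm. Hence
$$
\iint\varphi_i(x)\psi_j(y)\,\theta\big(f(x,y)-c_{ij}\big)\,dx\,dy
=\lim_n\iint_{A_i^n\times B_j^n}\theta(f_n-c^n_{ij})\,dx\,dy=0 .
$$

The integrand on the left is nonnegative. Thus $|f-c_{ij}|\le\varepsilon$ a.e. on $A_i\times B_j$, where $A_i=\{\varphi_i>0\}$ and $B_j=\{\psi_j>0\}$. If $c_{ij}$ is infinite, this rectangle is null, and we replace $c_{ij}$ by $0$.

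Since $\sum_i\varphi_i\le1$ and $\int\sum_i\varphi_i\,dm\ge1-\varepsilon$, the set $\bigcup_iA_i$ is $\varepsilon$-large. So is $\bigcup_jB_j$. After making each family disjoint, we obtain (a) with $s=\sum_{i,j} c_{ij}\mathbf 1_{A_i\times B_j}$. ∎

**Corollary** ([2, Theorem 10]). *The closure of the step functions in the norm $\|\cdot\|$ is $VC^1$.*

*Proof.* Continuous functions are uniform limits of step functions, so Step 2 gives density. Conversely, if $\|f-s\|<\varepsilon^2/2$, then Markov's inequality, applied to the two majorants, gives $|f-s|\le\varepsilon$ a.e. on an $\varepsilon$-large rectangle. So a norm limit of step functions satisfies (a), and it has finite norm. ∎

## 4. The dual formula for the norm

For $h\ge0$ on $I^2$, put $h_1(x)=\int h(x,y)\,dy$ and $h_2(y)=\int h(x,y)\,dx$.

**Theorem 3** ([2, Theorem 8]). *For every measurable $f$, with the value $\infty$ allowed,*
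$$
\|f\|=\sup\Big\{\iint|f|h:\ h\ge0,\ h_1\le1,\ h_2\le1\Big\}.
$$

The proof in [2] separates two convex sets in $L^1(I^2)$ and uses Komlós's theorem to show that they are a positive distance apart. We separate in $C(I)\times C(I)$, where one of the sets is open. We then discard singular parts, a device also used in [8].

*Proof.* Let $\sigma$ be the supremum. Fubini gives $\sigma\le\|f\|$, and $h=1$ gives $\iint|f|\le\sigma$. So we may assume $0<\sigma<\infty$. Fix $t>\sigma$.

In $C(I)\times C(I)$, the nonempty convex sets
$$
G=\{(u,v):u<1,\ v<1\},\qquad
H=\Big\{(h_1,h_2):\ 0\le h\in C(I^2),\ \iint|f|h=t\Big\}
$$
are disjoint, and $G$ is an open neighbourhood of $0$. By Hahn–Banach and Riesz, there are signed measures $\alpha,\beta$ on $I$ such that $\int u\,d\alpha+\int v\,d\beta$ is less than $t$ on $G$ and at least $t$ on $H$.

The bound on $G$ forces $\alpha,\beta\ge0$ and $\alpha(I)+\beta(I)\le t$. By homogeneity, the bound on $H$ gives
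$$
\iint|f|h\le\int h_1\,d\alpha+\int h_2\,d\beta\qquad\text{for all }0\le h\in C(I^2).
$$
That is, $|f|\,(m\otimes m)\le\alpha\otimes m+m\otimes\beta$ as measures.

The singular parts of $\alpha$ and $\beta$ contribute only on a Lebesgue null subset of $I^2$. Hence $|f|\le a\oplus b$ a.e., where $a$ and $b$ are the densities of the absolutely continuous parts. So $\|f\|\le t$, and we let $t\downarrow\sigma$. ∎
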